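\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,microtype,amssymb,mathtools,enumitem,tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={(\arabic*)},font=\normalfont}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spcn}{\mathrm{Sp}_{\geq0}}
\newcommand{\Mod}[1]{\mathrm{Mod}_{#1,\geq0}}
\newcommand{\aMod}{\mathrm{aMod}_{(R,I)}(\Spcn)}
\newcommand{\Proj}{\mathrm{Proj}}
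\newcommand{\Prad}{\mathcal P\mathrm r^{\mathrm L}_{\mathrm{ad}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ABfour}{\mathrm{AB4}^*}
\newcommand{\ABfive}{\mathrm{AB5}}
\newcommand{\ABsix}{\mathrm{AB6}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\tcofib}{tcofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Dualizable additive categories via module presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levy, Liang and Sosnilo proved that a presentable additive $\infty$-category is
dualizable if and only if it is separated Grothendieck prestable with $\ABfour$ and
$\ABsix$, if and only if it is a category of connective almost modules. We give a
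short proof of their full theorem from the foundations of presentable categories and
modules. Every presentable additive category embeds reflectively in a connective
module category, with image containing the free module of rank one. We show that each
of their conditions says that the reflector preserves limits.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Efimov's extension of algebraic $K$-theory to dualizable stable categories \cite{Efi}
makes it useful to recognize dualizability from properties internal to a category. For
abelian categories there is a classical model for such a result. Roos \cite{Roos}
showed that a Grothendieck category satisfies $\ABfour$ and $\ABsix$ exactly when it
is the quotient of a module category by the modules killed by an idempotent ideal.
Work of Stefanich \cite{Ste} and Kanda \cite{Kan} identifies these as the dualizable
linear categories.

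Levy, Liang and Sosnilo \cite{LLS} established the analogue for $\Prad$, the category
of presentable additive categories with the Lurie tensor product. In their
terminology, a left adjoint $L$ between presentable prestable categories is a
\emph{connective internal localization} if its right adjoint $L^R$ is fully faithful
and preserves colimits, and every unit $X\to L^RLX$ is an epimorphism on $\pi_0$.

\begin{thmX}[{\cite[Theorem A]{LLS}}]\label{A}
For a presentable additive category $\cC$, the following conditions are equivalent.
\begin{enumerate}
\item $\cC$ is a dualizable object of $\Prad$.
\item $\cC$ is a separated Grothendieck prestable category in which $\ABfour$ and
$\ABsix$ hold.
\item There are small additive categories $\cD,\cE$ and a connective internal
localization $L\colon\cP_\Sigma(\cD)\to\cP_\Sigma(\cE)$ with $\cC\simeq\ker L$.
\item There is a $\pi_0$-surjective homological epimorphism $R\to S$ of connective
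$\mathbf E_1$-rings with
\[
\cC\simeq\ker\bigl(-\otimes_RS\colon\Mod R\to\Mod S\bigr).
\]
Equivalently, $\cC\simeq\aMod$ for some connective $\mathbf E_1$-ring $R$ and some
two-sided ideal $I=I^2$ of $\pi_0R$.
\end{enumerate}
\end{thmX}

The purpose of this paper is to give a simpler proof of Theorem~\ref{A}. The whole
argument takes place in one adjunction, which we choose before assuming any of the
four conditions.

\begin{de}\label{presentation}
A \emph{module presentation} of $\cC\in\Prad$ is a connective $\mathbf E_1$-ring $R$
together with an adjunction
\[
Q\colon\Mod R\rightleftarrows\cC\colon h
\]
whose right adjoint $h$ is fully faithful and has $R$ in its essential image.
\end{de}

\begin{thmX}[Proposition~\ref{exists}, Theorems~\ref{main1} and~\ref{main2},
Proposition~\ref{ideals}]\label{B}
Every presentable additive category has a module presentation. For any such
presentation, each condition of Theorem~\ref{A} holds if and only if $Q$ preserves
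small limits.
\end{thmX}

The main work is to show that (2) forces $Q$ to preserve pullbacks and products. For
pullbacks, we observe that a square in a prestable category is cartesian exactly when
its total cofiber is discrete. Since $h$ preserves cartesian squares and $Q$ preserves
total cofibers, left exactness follows in a few lines. For products, the obstruction
is a right exact functor that vanishes on families of free modules. Dimension shifting
makes its values infinitely connective, hence zero.

The proof in \cite[\S\S1--3]{LLS} obtains $(1)\Rightarrow(2)$ from Ramzi's
characterization of dualizable modules \cite[Theorem 1.49]{Ram}, by showing that
prestability and the axioms pass to retracts. For the converse it combines Lurie's
Gabriel--Popescu theorem \cite[Theorem C.2.1.6]{SAG}, Efimov's results on $\ABsix$, a
cardinal estimate for products of compact objects, and the commutation of products
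with geometric realizations. It reaches (3) and (4) through exact sequences of
categories with $t$-structure and the Hebestreit--Scholze classification \cite{HS}.
None of these results is used here. The foundational facts we rely on are recalled in
Section~\ref{s1}.

Several of the ideas have earlier sources. Preservation of limits by a localization is
Roos's criterion; see \cite{ARV} for its nonadditive form, and
\cite[\S D.7.3]{SAG}, \cite{Ste} and \cite{Ram} for higher categorical versions. It is
also the route from (2) to (1) in \cite{LLS}, and our use of $\ABsix$ follows that
paper and \cite{Efi}. Stefanich \cite{Ste} had already shown that (1) implies all of
(2) apart from $\ABsix$. Further attributions accompany the proofs. What we add is the
choice of a presentation that needs no embedding theorem, and the short arguments of
Section~\ref{s2} that this choice permits.

\subsection*{Outline}
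Section~\ref{s1} fixes the background and constructs module presentations.
Section~\ref{s2} treats conditions (1) and (2). Section~\ref{s3} treats (3) and both
forms of (4).

\subsection*{Conventions and notations}
\begin{itemize}
\item Categories are $\infty$-categories, and limits and colimits are small. The
kernel of a functor is the full subcategory of objects sent to zero.
\item $\Mod R$ is the category of connective \emph{right} $R$-modules. Passing to
opposite rings gives the statements for left modules. We write $\Proj_R$ for the full
subcategory of retracts of finite free modules.
\item A map $R\to S$ is a \emph{homological epimorphism} if the multiplication
$S\otimes_RS\to S$ is an equivalence.
\item $\Fun^L$, $\Fun^R$ and $\Fun^\times$ denote functors preserving colimits, limits
and finite products. We write $\cP(\cA)$ for presheaves of anima, and
$\cP_\Sigma(\cA)$ for those preserving finite products.
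\end{itemize}

\section{Preliminaries: prestable categories and modules}\label{s1}

A pointed category with finite limits and colimits is \emph{prestable} if every cofiber
sequence is a fiber sequence, and every fiber sequence $W\to X\to\Sigma Y$ is a cofiber
sequence. A presentable prestable category $\cC$ is the connective part of a
$t$-structure on its stabilization $\Sp(\cC)$ \cite[\S C.1.2]{SAG}. Thus colimits in
$\cC$ agree with those in $\Sp(\cC)$, limits in $\cC$ are connective covers of those in
$\Sp(\cC)$, and a map with zero cofiber is an equivalence. An object $X\in\cC$ is
\emph{discrete} if it lies in the heart, that is, if $\Omega X\simeq0$ in $\cC$.

\begin{de}\label{axioms}
Let $\cC$ be presentable and prestable.
\begin{enumerate}
\item $\cC$ is \emph{Grothendieck}, or satisfies $\ABfive$, if filtered colimits
commute with finite limits.
\item $\cC$ is \emph{separated} if $X\simeq0$ whenever $\tau_{\leq n}X\simeq0$ for
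all $n$.
\item $\cC$ satisfies $\ABfour$ if it is closed under products in $\Sp(\cC)$.
\item $\cC$ satisfies $\ABsix$ if, for every set of filtered diagrams
$X_i\colon J_i\to\cC$, the canonical map
\[
\colim_{(j_i)\in\prod_iJ_i}\ \prod_iX_i(j_i)\longrightarrow
\prod_i\colim_{j\in J_i}X_i(j)
\]
is an equivalence.
\end{enumerate}
\end{de}

\begin{rem}\label{ab4}
As noted in \cite[\S1]{LLS}, $\ABfour$ holds if and only if $\Sigma\colon\cC\to\cC$
preserves products. Indeed, the projections from
$\Sp(\cC)=\lim(\cdots\xrightarrow{\Omega}\cC\xrightarrow{\Omega}\cC)$ preserve
products, are jointly conservative, and restrict on $\cC$ to the functors $\Sigma^n$.
Under $\ABfour$, the product functor $\prod_i\cC\to\cC$ is the restriction of an exact
functor of stable categories, so it preserves finite colimits.
\end{rem}

\begin{exam}\label{modules}
The category $\Mod R$ is prestable and has all four properties. They can be checked on
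homotopy groups, which commute with products and filtered colimits. For a small
additive category $\cD$, the same then holds for
$\cP_\Sigma(\cD)\simeq\Fun^\times(\cD^\op,\Spcn)$, where limits and colimits are
objectwise.
\end{exam}

The \emph{total cofiber} of a commutative square
\[
\sigma=
\begin{tikzcd}[sep=small]
W\ar[r]\ar[d]&X\ar[d]\\ Y\ar[r]&Z
\end{tikzcd}
\]
is $\tcofib(\sigma)=\cofib(X\amalg_WY\to Z)$. It lets us recognize a pullback by
computing a colimit.

\begin{lem}\label{square}
A square $\sigma$ in a presentable prestable category $\cC$ is cartesian if and only
if $\tcofib(\sigma)$ is discrete.
\end{lem}
\begin{proof}
Let $E$ be the pullback $X\times_ZY$ formed in $\Sp(\cC)$. The square is cartesian in
$\cC$ exactly when $W\to E$ is a connective cover. As $W$ is connective, this means
that $\cofib(W\to E)\simeq\Sigma^{-1}\tcofib(\sigma)$ lies in $\Sp(\cC)_{\leq-1}$.
\end{proof}

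\subsection{Module presentations}

The category $\Prad$ is the category of modules over the idempotent algebra $\Spcn$ in
presentable categories \cite[Corollary 4.8]{GGN}. We use the adjoint functor theorem
\cite[Corollary 5.5.2.9]{HTT} and the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{free} The restricted Yoneda functor gives
$\Mod R\simeq\cP_\Sigma(\Proj_R)$. In particular, restriction
$\Fun^L(\Mod R,\cC)\to\Fun(\Proj_R,\cC)$ is fully faithful for presentable $\cC$
(\cite[\S\S7.1.4, 7.2.2]{HA}, \cite[Proposition 5.5.8.15]{HTT}).
\item\label{morita} Extension of scalars makes $R\mapsto(\Mod R,R)$ a fully faithful
functor from connective $\mathbf E_1$-rings to pairs $(\cC,G)$ with $\cC\in\Prad$ and
$G\in\cC$. Its right adjoint takes $(\cC,G)$ to the connective endomorphism ring
$\End(G)$ \cite[\S4.8.5]{HA}. So for $R=\End(G)$ there is an adjunction
$Q\colon\Mod R\rightleftarrows\cC\colon h$, where $QR\simeq G$, the functor $h$ takes
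connective mapping spectra out of $G$, and the unit is invertible on $\Proj_R$.
\item\label{dual} An object $\cC\in\Prad$ is dualizable if and only if the canonical
functor $\Fun^L(\cC,\Spcn)\otimes\cB\to\Fun^L(\cC,\cB)$ is an equivalence for all
$\cB\in\Prad$. This condition passes to retracts. It holds for $\Mod R$
\cite[Remark 4.8.4.8]{HA}.
\item\label{tensor} There is an equivalence $\cB\otimes\cC\simeq\Fun^R(\cB^\op,\cC)$,
under which the right adjoint of $\cB\otimes F$ is composition with the right adjoint
of $F$ \cite[Proposition 4.8.1.17]{HA}.
\end{enumerate}

For a sufficiently large object $G$, the functor $h$ is fully faithful for formal
reasons.

\begin{prop}\label{exists}
Every presentable additive category $\cC$ has a module presentation.
\end{prop}
\begin{proof}
Choose $\kappa$ such that $\cC$ is $\kappa$-compactly generated. Let $G$ be the direct
sum of a set of representatives of the $\kappa$-compact objects, and take $R,Q,h$ as in
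\ref{morita}. Then $R\simeq hG$, and $Q$ identifies $\Proj_R$ with a full subcategory
$\cA\subset\cC$. Since $\cA$ is idempotent complete and contains $G$, it contains the
subcategory $\cC^\kappa$ of $\kappa$-compact objects.

The identity of $\cC$ is left Kan extended from $\cC^\kappa$. By transitivity of Kan
extensions \cite[Proposition 4.3.2.8]{HTT}, it is also left Kan extended from $\cA$.
Equivalently, the restricted Yoneda functor $\cC\to\cP(\cA)$ is fully faithful. This
functor is $h$ followed by the full embedding
$\Mod R\subset\cP(\Proj_R)\simeq\cP(\cA)$ of \ref{free}, so $h$ is fully faithful.
\end{proof}

\section{Dualizability and Grothendieck's axioms}\label{s2}

Throughout this section we fix $\cC\in\Prad$ and a module presentation $(R,Q,h)$. Thus
$Qh\simeq\id$, and the essential image of $h$ contains $\Proj_R$.

We start from dualizability. The section $s$ below is produced as in Lurie's treatment
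of the stable case \cite[Proposition D.7.3.1]{SAG}. The transformation $\epsilon$ is
the analogue of a bimodule map used by Kanda \cite[\S3]{Kan}.

\begin{prop}\label{duallimits}
If $\cC$ is dualizable, then $Q$ preserves limits.
\end{prop}
\begin{proof}
By \ref{dual}, the functor $\Fun^L(\cC,\Mod R)\to\Fun^L(\cC,\cC)$ induced by $Q$ is
$\cC^\vee\otimes Q$. By \ref{tensor} it has a fully faithful right adjoint, so it is
essentially surjective. Hence there is a colimit-preserving $s\colon\cC\to\Mod R$ with
$Qs\simeq\id$. This equivalence is adjoint to a map $s\to h$, which $Q$ inverts. On
$\Proj_R$ we obtain a transformation $sQ\to hQ\simeq\id$. By \ref{free}, it extends to
\[
\epsilon\colon sQ\longrightarrow\id_{\Mod R},
\]
and $Q\epsilon$ is an equivalence because it is one on $\Proj_R$.

For a diagram $(M_k)$ in $\Mod R$, consider
\[
QsQ(\lim M_k)\xrightarrow{a}Qs(\lim QM_k)\xrightarrow{b}Q(\lim sQM_k)
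\xrightarrow{c}Q(\lim M_k)\xrightarrow{d}\lim QM_k,
\]
where $a,b,d$ come from the limit comparison maps and $c=Q(\lim\epsilon_{M_k})$. By
naturality, $cba=Q(\epsilon_{\lim M_k})$, which is an equivalence. Likewise $dcb$ is
the limit comparison map of $Qs\simeq\id$ followed by $\lim Q\epsilon_{M_k}$, so it is
an equivalence. Thus $cb$ has a right inverse and a left inverse. It is therefore an
equivalence, and so is $d$.
\end{proof}

Once $Q$ preserves both limits and colimits, it carries the exactness properties of
modules over to $\cC$.

\begin{prop}\label{transfer}
If $Q$ preserves limits, then $\cC$ is prestable and has the four properties of
Definition~\ref{axioms}.
\end{prop}
\begin{proof}
Every diagram in $\cC$ lifts along $Q$, by applying $h$. Hence the comparison maps in
$\ABfive$ and $\ABsix$, as well as the maps
\[
X\to\fib\bigl(Y\to\cofib(X\to Y)\bigr)\qquad\text{and}\qquad
\Sigma\prod_iX_i\to\prod_i\Sigma X_i,
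\]
are images under $Q$ of the corresponding maps in $\Mod R$. They are equivalences by
Example~\ref{modules}.

For the remaining half of prestability, take $f\colon X\to\Sigma Y$. Let
$g\colon M\to\Sigma hY$ be the pullback of $hf$ along the canonical map
$\Sigma hY\to h\Sigma Y$. Since $Q$ inverts this map, $Qg\simeq f$. The fiber sequence
of $g$ is a cofiber sequence, so the same holds for $f$. Thus $\cC$ is prestable, and
$\ABfour$ follows from Remark~\ref{ab4}.

Finally, $Q$ commutes with $\tau_{\leq n}=\cofib(\Sigma^{n+1}\Omega^{n+1}\to\id)$.
Therefore $X\simeq Q(\lim_n\tau_{\leq n}hX)\simeq\lim_n\tau_{\leq n}X$, and $\cC$ is
separated.
\end{proof}

For the converse we treat finite limits and products separately. Finite limits need
only $\ABfive$.

\begin{prop}\label{lex}
If $\cC$ is Grothendieck prestable, then $Q$ preserves finite limits.
\end{prop}
\begin{proof}
The functor $Q$ preserves the zero object and total cofibers. By Lemma~\ref{square} it
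suffices to show that $QN$ is discrete for each discrete module $N$. Such an $N$ is a
filtered colimit of finitely presented $\pi_0R$-modules, and discrete objects of $\cC$
are closed under filtered colimits by $\ABfive$. So we may assume that
$N=\pi_0\cofib(g)$ for a map $g\colon R^m\to R^n$.

Write $g\simeq hf$ with $f\colon X\to Y$ in $\cC$, and consider the cartesian squares
\[
\sigma=
\begin{tikzcd}[sep=small]
\fib(f)\ar[r]\ar[d]&X\ar[d,"f"]\\ 0\ar[r]&Y
\end{tikzcd}
\qquad\text{and}\qquad
h\sigma=
\begin{tikzcd}[sep=small]
\fib(g)\ar[r]\ar[d]&R^m\ar[d,"g"]\\ 0\ar[r]&R^n
\end{tikzcd}
\]
in $\cC$ and $\Mod R$. By Lemma~\ref{square}, both have discrete total cofiber. The
module $\tcofib(h\sigma)\simeq\cofib(\Sigma\fib(g)\to\cofib(g))$ has $\pi_0$ equal to
$N$, so it is $N$. Hence $QN\simeq\tcofib(Qh\sigma)\simeq\tcofib(\sigma)$ is discrete.
\end{proof}

The other three axioms account for products.

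\begin{prop}\label{products}
If $\cC$ is prestable and separated and satisfies $\ABfour$ and $\ABsix$, then $Q$
preserves products.
\end{prop}
\begin{proof}
Fix a set $\Lambda$. For a family $M=(M_i)_{i\in\Lambda}$ of connective modules, put
\[
K(M)=\cofib\Bigl(Q\prod_iM_i\longrightarrow\prod_iQM_i\Bigr).
\]
We must show that $K(M)\simeq0$.

Suppose first that each $M_i$ is finite free. Then $M_i\simeq hX_i$ for some
$X_i\in\cC$. Since $h$ and $Qh\simeq\id$ preserve products, $K(M)\simeq0$.

Suppose next that each $M_i$ is free, and write it as a filtered colimit of finite free
modules $M_i(j)$, $j\in J_i$. Since $Q$ preserves colimits and $\ABsix$ holds in both
$\Mod R$ and $\cC$,
\[
K(M)\simeq\colim_{(j_i)\in\prod_iJ_i}K\bigl((M_i(j_i))_i\bigr)\simeq0.
\]

In general, choose $\pi_0$-surjections $F_i\to M_i$ from free modules. They give a
cofiber sequence $F\to M\to\Sigma M'$ of families of connective modules. By $\ABfour$
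in $\Mod R$ and $\cC$, the functor $K$ preserves finite colimits (Remark~\ref{ab4}). As
$K(F)\simeq0$, we get
\[
K(M)\simeq\Sigma K(M').
\]
The same argument applies to $M'$, so $K(M)$ is an $n$-fold suspension in $\cC$ for
every $n$. All its truncations vanish, and separatedness gives $K(M)\simeq0$.
\end{proof}

These four propositions give the first half of Theorems~\ref{A} and~\ref{B}.

\begin{thm}\label{main1}
The following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cC$ is dualizable.
\item $\cC$ is separated Grothendieck prestable and satisfies $\ABfour$ and $\ABsix$.
\item $Q$ preserves limits.
\end{enumerate}
When they hold, $Q$ has a fully faithful left adjoint $j$.
\end{thm}
\begin{proof}
Proposition~\ref{transfer} gives (c)$\Rightarrow$(b). Propositions~\ref{lex}
and~\ref{products} give (b)$\Rightarrow$(c), since limits are built from products and
pullbacks. Proposition~\ref{duallimits} gives (a)$\Rightarrow$(c).

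If (c) holds, the adjoint functor theorem provides a left adjoint $j$ of $Q$. It is
fully faithful because the right adjoint $h$ is. So $Qj\simeq\id$ exhibits $\cC$ as a
retract of $\Mod R$ in $\Prad$, and (a) follows from \ref{dual}.
\end{proof}

\begin{rem}
For separated $\cC$, Proposition~\ref{lex} also follows from Lurie's Gabriel--Popescu
theorem \cite[Theorem C.2.1.6]{SAG}. That theorem allows an arbitrary generator, and so
must also prove that $h$ is fully faithful. Theorem~\ref{A} leaves the generator free,
and Proposition~\ref{exists} uses this freedom to avoid that step.
\end{rem}

\section{Kernels and almost modules}\label{s3}

We now read off the ring $S$ from the kernel of $Q$. The following lemma is the usual
Morita argument (cf.\ \cite{SS}), applied to connective modules.

\begin{lem}\label{reflective}
Let $\cN\subset\Mod R$ be a full subcategory, closed under colimits, whose inclusion
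has a left adjoint $T$. Then there are a homological epimorphism $R\to S$ of connective
$\mathbf E_1$-rings and an equivalence $\cN\simeq\Mod S$ that identifies $T$ with
$-\otimes_RS$. In particular, as a map of $R$-modules, $R\to S$ is the unit $R\to TR$.
\end{lem}
\begin{proof}
The category $\cN$ is an accessible localization of $\Mod R$, so it is presentable and
additive. Put $S=\End(TR)$, and let $Q'\colon\Mod S\rightleftarrows\cN\colon h'$ be the
adjunction of \ref{morita}. Since $T$ is left adjoint to the inclusion, $h'N$ has the
same underlying spectrum as $N$. So $h'$ preserves colimits and is conservative. By the
first property and \ref{free}, the unit $\id\to h'Q'$ is invertible. By the second, so
is the counit.

Now $T$ is a colimit-preserving functor $\Mod R\to\Mod S$ taking $R$ to $S$. By
\ref{morita}, it is extension of scalars along a map $R\to S$. Its right adjoint is
fully faithful, so the counit $S\otimes_RS\to S$ is an equivalence.
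\end{proof}

\begin{thm}\label{main2}
For $\cC\in\Prad$, the following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cC$ is dualizable.
\item $\cC\simeq\ker(-\otimes_RS\colon\Mod R\to\Mod S)$ for a $\pi_0$-surjective
homological epimorphism $R\to S$ of connective $\mathbf E_1$-rings.
\item $\cC\simeq\ker L$ for a connective internal localization
$L\colon\cP_\Sigma(\cD)\to\cP_\Sigma(\cE)$, with $\cD$ and $\cE$ small additive.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Choose a module presentation, and let $j$ be the fully faithful
left adjoint of $Q$ from Theorem~\ref{main1}. For $M\in\Mod R$, put
\[
TM=\cofib(jQM\to M).
\]
Since $Q$ inverts the counit, $TM\in\ker Q$. For $N\in\ker Q$ we have
$\Map(jQM,N)\simeq\Map(QM,QN)\simeq*$, and hence $\Map(TM,N)\simeq\Map(M,N)$. So $T$ is
left adjoint to the inclusion of $\ker Q$, which is closed under colimits.
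Lemma~\ref{reflective} identifies $T$ with $-\otimes_RS$ for a homological epimorphism
$R\to S$. The cofiber sequence $jQR\to R\to S$ of connective modules shows that
$\pi_0R\to\pi_0S$ is surjective. Finally, $TM\simeq0$ if and only if $jQM\to M$ is an
equivalence. So $\ker T$ is the essential image of $j$, which is equivalent to $\cC$.

(b)$\Rightarrow$(c). Take $\cD=\Proj_R$, $\cE=\Proj_S$ and $L=-\otimes_RS$. Restriction
of scalars preserves colimits. It is fully faithful because the counit
$N\otimes_RS\simeq N\otimes_S(S\otimes_RS)\to N$ is an equivalence. On $\pi_0$, the
unit is the surjection $\pi_0M\to\pi_0M\otimes_{\pi_0R}\pi_0S$.

(c)$\Rightarrow$(a). For $M\in\cP_\Sigma(\cD)$, let $\Gamma M$ be the fiber of the unit
$M\to L^RLM$, formed in the stabilization. The functor $\Gamma$ preserves colimits
because $L^RL$ does. It takes connective values because the unit is an epimorphism on
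$\pi_0$. Applying $L$ to the cofiber sequence $\Gamma M\to M\to L^RLM$ makes the second
map invertible, so $\Gamma M\in\ker L$. If $M\in\ker L$, then $\Gamma M\to M$ is an
equivalence. Thus $\cC$ is a retract of $\cP_\Sigma(\cD)$ in $\Prad$. The latter is
dualizable by Example~\ref{modules} and Theorem~\ref{main1}, so $\cC$ is dualizable by
\ref{dual}.
\end{proof}

\subsection{Idempotent ideals}

It remains to compare the two forms of condition (4). If $S$ is connective, a nonzero
connective $S$-module $N$ has the same lowest nonzero homotopy group as
$N\otimes_S\pi_0S$. So for any map $R\to S$ of connective $\mathbf E_1$-rings and any
$M\in\Mod R$,
\begin{equation}\label{nakayama}
M\otimes_RS\simeq0\quad\Longleftrightarrow\quad M\otimes_R\pi_0S\simeq0.\tag{$*$}
\end{equation}

\begin{de}
For an idempotent two-sided ideal $I\subset\pi_0R$, the category $\aMod$ of
\emph{connective almost modules} is the full subcategory of those $M\in\Mod R$ with
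$M\otimes_R(\pi_0R/I)\simeq0$.
\end{de}

In \cite[\S3.3]{LLS} this category is defined as the kernel of extension of scalars to
a connective ring $R/I^\infty$ with $\pi_0(R/I^\infty)=\pi_0R/I$. The two definitions
agree by \eqref{nakayama}.

The next statement is contained in \cite[Theorem B]{HS}, and we include a proof for
completeness. The argument for idempotence is that of Hebestreit and Scholze. The
existence argument follows the route through Morita theory indicated in their
introduction.

\begin{prop}\label{ideals}
Let $R$ be a connective $\mathbf E_1$-ring. A two-sided ideal $I\subset\pi_0R$ is
idempotent if and only if $I=\ker(\pi_0R\to\pi_0S)$ for a $\pi_0$-surjective
homological epimorphism $R\to S$ with $S$ connective. For any such $S$, the kernel of
$-\otimes_RS$ on $\Mod R$ is $\aMod$.
\end{prop}
\begin{proof}
Given $R\to S$, its fiber $F$ is connective, and $F\otimes_RS\simeq0$. So the ordinary
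tensor product $\pi_0F\otimes_{\pi_0R}(\pi_0R/I)$ vanishes. Since $\pi_0F$ surjects
onto $I$, it follows that $I/I^2=0$. The description of the kernel is \eqref{nakayama}.

Conversely, suppose $I=I^2$. The discrete modules killed by $I$ are closed under sums,
products and subquotients, and by idempotence under extensions. Hence
\[
\cN=\{M\in\Mod R\mid(\pi_nM)I=0\text{ for all }n\}
\]
is closed under sums, products, cofibers and fibers, and so under all colimits and
limits. It is the preimage of the category of discrete $\pi_0R/I$-modules under the
functor $\bigoplus_n\pi_n$. Pullbacks of accessible categories along accessible functors
are accessible \cite[Proposition 5.4.6.6]{HTT}, so $\cN$ is presentable, and its
inclusion has a left adjoint. Lemma~\ref{reflective} gives a homological epimorphism
$R\to S$ that is the reflection of $R$ into $\cN$. Then $I$ kills $\pi_0S$, and for
every discrete $\pi_0R/I$-module $N$,
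\[
\Hom_{\pi_0R}(\pi_0S,N)\simeq\Map(S,N)\simeq\Map(R,N)\simeq\Hom_{\pi_0R}(\pi_0R/I,N).
\]
By the Yoneda lemma, $\pi_0R/I\to\pi_0S$ is an isomorphism.
\end{proof}

The two forms of (4) therefore describe the same categories. Together with
Proposition~\ref{exists} and Theorems~\ref{main1} and~\ref{main2}, this proves
Theorems~\ref{A} and~\ref{B}.

\end{document}
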